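\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On Brown-York mass and the reciprocal conformal factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yuan's theorem on the sign of the Brown-York mass of conformal deformations which raise or lower scalar curvature. One formula for the reciprocal conformal factor covers both directions, every dimension $n\geq 2$, and background scalar curvature of any sign. The two inequalities and the equality case then take one integration by parts each. No eigenfunction, auxiliary boundary value problem or Hopf lemma is needed.
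\end{abstract}

\maketitle

\section{Introduction}

The \emph{Positive Mass Theorem} of Schoen and Yau (\cite{S-Y}) and Witten (\cite{Witten}) implies that the scalar curvature of Euclidean space cannot be raised by a compactly supported deformation. Shi and Tam found its counterpart for compact manifolds (\cite{S-T}), in which the mass is the boundary integral of Brown and York (\cite{B-Y}).

The corresponding rigidity of the hemisphere, conjectured by Min-Oo, fails in dimensions $n\geq 3$ (\cite{B-M-N}), but Hang and Wang showed that it holds in the conformal class of the round metric (\cite{H-W}). Their result was extended to static spaces by Qing and Yuan (\cite{Q-Y}) and by Barbosa, Mirandola and Vitorio (\cite{B-M-V}). Yuan then related conformal rigidity to a Dirichlet eigenvalue, both for deformations which raise scalar curvature and for those which lower it (\cite{Yuan}). The purpose of this article is to give a simpler proof of his main theorem.

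Throughout, $(M^n,\bar g)$ is a compact connected Riemannian manifold with nonempty smooth boundary, and $[\bar g]$ is the set of smooth metrics conformal to $\bar g$. We write $R_g$ for the scalar curvature of $g$, and $H_g$ for the mean curvature of $\partial M$, that is, the tangential divergence of the outward unit normal.

\begin{definition}
If $g\in[\bar g]$ agrees with $\bar g$ on $\partial M$, its \emph{Brown-York mass relative to $\bar g$} is
$$
m_{BY}(\partial M,\bar g;g)=\int_{\partial M}(H_{\bar g}-H_g)\,d\sigma_{\bar g}.
$$
\end{definition}

\begin{definition}
The first Dirichlet eigenvalue of $-\Delta_{\bar g}-\frac{R_{\bar g}}{n-1}$ is
$$
\Lambda_1(M,\bar g)=\inf_{\varphi}\frac{\int_M\big(|\nabla\varphi|^2-\frac{R_{\bar g}}{n-1}\varphi^2\big)\,dv_{\bar g}}{\int_M\varphi^2\,dv_{\bar g}},
$$
where $\varphi\not\equiv 0$ is smooth and compactly supported in the interior of $M$.
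\end{definition}

With $\|g\|_{C^0(M,\bar g)}=\max_M|g|_{\bar g}$, so that $\|\bar g\|_{C^0(M,\bar g)}=\sqrt n$, the theorem reads as follows.

\begin{theorem}[{Yuan \cite[Theorem 1.4]{Yuan}}]\label{thm:main}
Let $n\geq 2$ and assume $\Lambda_1(M,\bar g)>0$. Let $g\in[\bar g]$ agree with $\bar g$ on $\partial M$.

$(I)$: If $R_g\geq R_{\bar g}$ on $M$, then $m_{BY}(\partial M,\bar g;g)\geq 0$.

$(II)$: If $R_g\leq R_{\bar g}$ on $M$ and, for some $\delta\in(0,1)$,
$$
\|g\|_{C^0(M,\bar g)}<\alpha:=
\begin{cases}
\sqrt n\left(1+\dfrac{(n-1)\delta\Lambda_1(M,\bar g)}{\max_M R_{\bar g}}\right)^{\frac4{n+2}}&\text{if }\max_M R_{\bar g}>0,\\[2ex]
+\infty&\text{if }\max_M R_{\bar g}\leq 0,
\end{cases}
$$
then $m_{BY}(\partial M,\bar g;g)\leq 0$.

In both cases the mass vanishes exactly when $g=\bar g$ on $M$.
\end{theorem}

\begin{remark}
Connectedness is implicit in \cite{Yuan}. We use only that every component of $M$ has boundary. Without this the equality statement is false, as one sees by rescaling a closed hyperbolic component.
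\end{remark}

The proof in \cite{Yuan} uses different unknowns for $n=2$ and $n\geq 3$. It turns the nonlinear term of the scalar curvature equation into a potential by the mean value theorem, and estimates that potential. It then extends $M$ beyond its boundary, uses the continuity of $\Lambda_1$ under this extension, divides by a positive eigenfunction of the larger manifold, and applies the maximum principle and Hopf's lemma. A version of $(I)$ for $R_{\bar g}\geq 0$ is also proved in \cite[Theorem 6]{B-M-V}, by means of two auxiliary Dirichlet problems and Hopf's lemma.

We avoid all of these constructions. For $g=e^{2u}\bar g$ we take $v=1-e^{-2u}$ as the unknown. The zeroth order term of the equation is then exactly linear, and the only nonlinearity is the square of a gradient. In $(I)$ this square has the favorable sign and can be dropped. In $(II)$ it can be absorbed into a divergence with the weight $\omega=e^{(n+2)u/2}$, and the hypothesis $\|g\|_{C^0(M,\bar g)}<\alpha$ is just the bound on $\omega$ needed to integrate by parts and conclude.

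Several ingredients are borrowed. The reciprocal conformal factor comes from Barbosa, Mirandola and Vitorio: the identity behind \cite[Theorem 1]{B-M-V} is an integrated form of the first equality in \eqref{eq:key} below. Testing against a truncation is the classical proof of the weak maximum principle (\cite[Section 8.1]{G-T}), and Kim applied it to the usual conformal factor to obtain rigidity for $R_g\geq R_{\bar g}$ under a condition on the Sobolev constant (\cite[Theorem 2]{Kim}). The logarithmic estimate in the equality case is a standard device, used for instance by Brezis and Ponce for the strong maximum principle (\cite{B-P}). Our contribution is the use of the weighted form of \eqref{eq:key}, and the observation that testing \eqref{eq:key} against functions of $v$ itself gives the whole theorem.

Section 2 contains the proof of Theorem \ref{thm:main}, followed by two remarks on it.

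\section{Sign of the Brown-York mass and conformal rigidity}

In this section derivatives, norms, integrals and the outward unit normal $\nu$ refer to $\bar g$, and we abbreviate
$$
V=\frac{R_{\bar g}}{n-1},\qquad \Lambda_1=\Lambda_1(M,\bar g).
$$
We use two textbook facts about $H^1_0(M)$. The first is the Poincar\'e inequality $\int_M\psi^2\leq C_M\int_M|\nabla\psi|^2$ for smooth $\psi$ vanishing on $\partial M$. The second is that if $v$ is smooth and vanishes on $\partial M$, then each truncation $\varphi=\min(v,0)$ or $\varphi=\max(v,0)$ lies in $H^1_0(M)$, with $\nabla\varphi=\nabla v$ on $\{\varphi\neq 0\}$ and $\nabla\varphi=0$ almost everywhere else (cf. \cite[Lemma 7.6]{G-T}). By density we may integrate by parts against $\varphi$ with no boundary term, and the definition of $\Lambda_1$ gives
\begin{equation}\label{eq:rayleigh}
\int_M(V+\Lambda_1)\varphi^2\leq\int_M|\nabla\varphi|^2.
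\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $g=e^{2u}\bar g$, where $u=0$ on $\partial M$. For every $n\geq 2$ the conformal transformation laws are
$$
\frac{R_g}{n-1}=e^{-2u}\big(V-2\Delta u-(n-2)|\nabla u|^2\big),\qquad
H_g=H_{\bar g}+(n-1)\partial_\nu u.
$$
Put
$$
v=1-e^{-2u},\qquad \omega=e^{\frac{n+2}{2}u},
$$
so that $v=0$ and $\omega=1$ on $\partial M$. Since $\nabla v=2e^{-2u}\nabla u$, $\Delta v=e^{-2u}(2\Delta u-4|\nabla u|^2)$ and $\nabla\omega=\frac{n+2}{2}\omega\nabla u$, the two laws give
\begin{equation}\label{eq:key}
Vv+\frac{R_g-R_{\bar g}}{n-1}
=-\Delta v-(n+2)e^{-2u}|\nabla u|^2
=-\frac1\omega\dv(\omega\nabla v)
\end{equation}
and
\begin{equation}\label{eq:mass}
m_{BY}(\partial M,\bar g;g)=-\frac{n-1}{2}\int_{\partial M}\partial_\nu v.
\end{equation}

\medskip
\emph{The inequality in $(I)$.} Here \eqref{eq:key} gives $-\Delta v\geq Vv$. For $\varphi=\min(v,0)$, we obtain from \eqref{eq:rayleigh}
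$$
\int_M(V+\Lambda_1)\varphi^2\leq\int_M|\nabla\varphi|^2=-\int_M\varphi\,\Delta v\leq\int_M V\varphi^2.
$$
As $\Lambda_1>0$, this forces $\varphi=0$. Thus $v\geq 0$ on $M$, so $\partial_\nu v\leq 0$ on $\partial M$, and the mass is nonnegative by \eqref{eq:mass}.

\medskip
\emph{The inequality in $(II)$.} On the set $\{v>0\}$ we have $\omega>1$ and
\begin{equation}\label{eq:bound}
(\omega-1)V<\Lambda_1.
\end{equation}
This is clear if $\max_M V\leq 0$. Otherwise, since $\omega=(|g|/\sqrt n)^{\frac{n+2}{4}}$, the hypothesis on $g$ says precisely that $(\omega-1)\max_M V<\delta\Lambda_1$. Now \eqref{eq:key} gives $-\dv(\omega\nabla v)\leq\omega Vv$. For $\varphi=\max(v,0)$, we obtain from \eqref{eq:rayleigh}
$$
\int_M(V+\Lambda_1)\varphi^2\leq\int_M|\nabla\varphi|^2\leq\int_M\omega|\nabla\varphi|^2
=-\int_M\varphi\dv(\omega\nabla v)\leq\int_M\omega V\varphi^2.
$$
By \eqref{eq:bound}, this forces $\varphi=0$. Thus $v\leq 0$ on $M$, so $\partial_\nu v\geq 0$ on $\partial M$, and the mass is nonpositive.

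\medskip
\emph{The equality case.} The mass of $\bar g$ is zero. Conversely, suppose the mass of $g$ is zero, and let $z=v$ in $(I)$ and $z=-v$ in $(II)$. Then $z\geq 0$, and \eqref{eq:key} gives $\dv(\omega\nabla z)\leq Cz$ with $C=\max_M\omega|V|$. For $\varepsilon>0$, the function $\psi_\varepsilon=\log(1+z/\varepsilon)$ vanishes on $\partial M$ and satisfies
$$
\dv(\omega\nabla\psi_\varepsilon)+\omega|\nabla\psi_\varepsilon|^2=\frac{\dv(\omega\nabla z)}{z+\varepsilon}\leq C.
$$
The first term integrates to $\varepsilon^{-1}\int_{\partial M}\partial_\nu z$, which is zero by \eqref{eq:mass}. Hence
$$
\int_M\omega|\nabla\psi_\varepsilon|^2\leq C\operatorname{Vol}(M).
$$
Since $\min_M\omega>0$, the Poincar\'e inequality bounds $\int_M\psi_\varepsilon^2$ independently of $\varepsilon$. But $\psi_\varepsilon\uparrow\infty$ on the open set $\{z>0\}$ as $\varepsilon\downarrow 0$, so this set is empty. Therefore $v=0$, that is, $g=\bar g$.
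\end{proof}

\begin{remark}
The proof gives pointwise inequalities: $g\geq\bar g$ and $H_g\leq H_{\bar g}$ in $(I)$, and the reverse ones in $(II)$. Moreover, the $C^0$ bound in $(II)$ may be replaced by the weaker assumption that \eqref{eq:bound} holds at the points where $g>\bar g$. This places no restriction on the size of $g$ where $R_{\bar g}\leq 0$.
\end{remark}

\begin{remark}
The argument for $(I)$ in the arXiv version of \cite{Yuan} uses that its potential is less than $V$ at a point where $g<\bar g$. That comparison is reversed if $R_{\bar g}<0$ at the point; for $n=2$, for example, the potential is $Ve^{2\xi}$ with $\xi<0$. In \eqref{eq:key} the potential is $V$ itself, so the proof above establishes $(I)$ as stated, whatever the sign of $R_{\bar g}$.
\end{remark}

\end{document}
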